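\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\ps}{{p^*(\cdot)}}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title[Critical Sobolev inequalities with variable exponents]{A characterization of the critical Sobolev and Sobolev-Poincar\'e inequalities with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the bounded domains $\Omega\subset\R^n$ and the uniformly continuous exponents $\pp$, $1<p_-\le p_+<n$, for which the Sobolev-Poincar\'e inequality holds with the critical exponent $\ps$. We do the same for the Sobolev inequality. Each inequality holds if and only if functions are bounded pointwise by the integral of their gradient against a kernel that satisfies a Muckenhoupt-type condition on single balls. Nothing is assumed about the boundary, the modulus of continuity or the maximal operator. This answers a question of Cruz-Uribe, L\'opez-Garc\'ia and Ojea. As applications, we show that a one-sided log-H\"older condition along cones is sufficient, and that the critical inequality can hold on a simply connected planar domain that is not a John domain.
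\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a necessary and sufficient condition for the critical Sobolev and Sobolev-Poincar\'e inequalities in variable Lebesgue spaces. We begin with what is known. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and for $1\le p<n$ let $p^*=np/(n-p)$. The inequality $\|u-u_\Omega\|_{p^*}\le C\|\nabla u\|_p$ holds on John domains \cite{Bo}. Buckley and Koskela \cite{BK} proved the converse for domains with a separation property, which include simply connected planar domains. For general domains there are the criteria of Maz'ya \cite{Ma}, which compare the measure and the capacity of arbitrary subsets.

Now let $\pp$ be a measurable exponent on $\Omega$. We always assume that $1<p_-\le p_+<n$. The critical inequalities are
\begin{align}
\|u-u_\Omega\|_{L^\ps(\Omega)}&\le C\|\nabla u\|_{L^\pp(\Omega)},&&u\text{ locally Lipschitz},\label{SP}\\
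\|u\|_{L^\ps(\Omega)}&\le C\|\nabla u\|_{L^\pp(\Omega)},&&u\in W_0^{1,\pp}(\Omega),\label{Sob}
\end{align}
where $W_0^{1,\pp}(\Omega)$ is the closure of the compactly supported Lipschitz functions. Edmunds and R\'akosn\'ik \cite{ER2} proved \eqref{Sob} for Lipschitz exponents. It holds for log-H\"older exponents, as does \eqref{SP} on John domains \cite[Section~8.3]{DHHR}. Log-H\"older continuity can be replaced by the boundedness of the maximal operator on an auxiliary space \cite[Theorem~6.29]{CF}. Recently Adamadze, Balci and Diening \cite{ABD} obtained Sobolev-Poincar\'e estimates from a Muckenhoupt condition on $\pp$, under hypotheses that still make the maximal operator bounded. Necessary conditions on the domain were found in \cite{GKP,ADGK}, under a prescribed modulus of continuity for the exponent.

Cruz-Uribe and Fiorenza \cite[Problems~A.21, A.22]{CF} asked how much regularity these inequalities need. Cruz-Uribe, L\'opez-Garc\'ia and Ojea \cite{CLO} showed that below the critical exponent, on a John domain, it is enough to have small local oscillation and a log-H\"older condition at the boundary. They also showed that \eqref{SP} and \eqref{Sob} can fail for a uniformly continuous exponent. They then asked for which domains, and under which conditions between uniform continuity and log-H\"older continuity, the critical inequalities hold.

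We answer this question for all bounded domains and all uniformly continuous exponents. To treat the two inequalities together, we fix a ball $B_0\Subset\Omega$ and distinguish two cases.
\begin{itemize}
\item[(P)] $\LL$ is the space of bounded, locally Lipschitz functions on $\Omega$ with $\nabla u\in L^\pp(\Omega)$, and $u_*=u_{B_0}$.
\item[(Z)] $\LL$ is the space of Lipschitz functions on $\R^n$ that vanish outside $\Omega$, and $u_*=0$.
\end{itemize}
By truncation and H\"older's inequality, \eqref{SP} in case (P) and \eqref{Sob} in case (Z) are equivalent to
\begin{equation}\label{main}
\|u-u_*\|_{L^\ps(\Omega)}\le C\|\nabla u\|_{L^\pp(\Omega)},\qquad u\in\LL.
\end{equation}

\begin{definition}\label{def:kernel}
A \emph{kernel} is a family of measurable functions $K_x\ge0$ on $\Omega$, indexed by almost every $x\in\Omega$, such that
\[
|u(x)-u_*|\le\int_\Omega K_x(y)|\nabla u(y)|\,dy\qquad\text{for all }u\in\LL.
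\]
It satisfies the \emph{ball condition} if
\begin{equation}\label{ball}
\sup_B\ \Big\|\,x\mapsto\|K_x\|_{L^{p'(\cdot)}(\Omega\setminus2B)}\Big\|_{L^\ps(B\cap\Omega)}<\infty,
\end{equation}
where $B$ ranges over the balls of $\R^n$. We do not require measurability in $x$; the outer norm is the infimum of the norms of measurable majorants.
\end{definition}

Kernels are easy to produce, and producing them does not involve the exponent. Take a random curve from $x$ to $\partial\Omega$ in case (Z), or from $x$ to a uniformly distributed point of $B_0$ in case (P). If its expected length measure has a density, that density is a kernel.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded domain and let $\pp$ be uniformly continuous on $\Omega$, with $1<p_-\le p_+<n$. In each of the cases \textup{(P)} and \textup{(Z)} the following are equivalent.
\begin{itemize}
\item[(a)] The critical inequality \eqref{main} holds.
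\item[(b)] Some kernel satisfies the ball condition.
\item[(c)] For almost every $x\in\Omega$ there is a vector field $F_x\in L^1(\Omega;\R^n)$ such that
\[
u(x)-u_*=\int_\Omega F_x\cdot\nabla u\,dy\qquad\text{for all }u\in\LL,
\]
and the kernel $|F_x|$ satisfies the ball condition.
\end{itemize}
\end{theorem}

The fields $F_x$ are fundamental solutions of the divergence. For straight rays in all directions, $K_x(y)=c_n|x-y|^{1-n}$, and \eqref{ball} is the variable exponent form of the Muckenhoupt condition with a tail of Gabidzashvili and Kokilashvili \cite{GK}. The John condition, on the other hand, is a way of choosing curves. The theorem says that every critical inequality comes from a combination of the two: a choice of fundamental solutions, followed by a test on single balls. Each point may make its choice independently of the others, and no condition is imposed on arbitrary sets or on families of balls.

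The sufficiency of the ball condition does not need continuity. Let $n'=n/(n-1)$.

\begin{theorem}\label{thm:suff}
Suppose that every point of $\overline\Omega$ is the center of a ball $B$ such that
\begin{equation}\label{osc}
n'\,p_+(B\cap\Omega)<p_-(B\cap\Omega)^*.
\end{equation}
If some kernel satisfies the ball condition, then \eqref{main} holds.
\end{theorem}

Since $n'p/p^*=(n-p)/(n-1)$ and $p_->1$, uniformly continuous exponents satisfy \eqref{osc}. Particular kernels give explicit conditions, such as the following.

\begin{corollary}\label{cor:onesided}
Let $\pp$ satisfy \eqref{osc}, and let $C_0,c,\ell>0$. Suppose that for almost every $x\in\Omega$ there is a set $\Gamma_x$ such that
\begin{equation}\label{onesided}
p(y)\ge p(x)-\frac{C_0}{\log(e+1/|x-y|)},\qquad y\in\Gamma_x\cap\Omega.
\end{equation}
\begin{itemize}
\item[(i)] If each $\Gamma_x$ is a union of rays from $x$ whose directions form a set of surface measure at least $c$, then \eqref{Sob} holds.
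\item[(ii)] If each $\Gamma_x$ is a twisted cone $\bigcup_{0<t\le\ell}B(\gamma(t),ct)\subset\Omega$, where $\gamma$ starts at $x$ and is parameterized by arc length, then \eqref{SP} holds.
\end{itemize}
\end{corollary}

Thus \eqref{Sob} holds for every continuous monotone function of $x_1$, and for every continuous exponent on $\R^n$ with convex sublevel sets, whatever the modulus of continuity. On the unit ball, \eqref{SP} holds for every exponent on the closed ball that is continuous, radially nonincreasing and constant near the origin. Such an exponent need not satisfy the boundary condition of \cite{CLO}. A monotonicity condition along cones was used in \cite{ER1} for a different problem, the density of smooth functions. In Section~\ref{sec:app} we also show that the theorem of Buckley and Koskela fails for uniformly continuous exponents, so the condition on the domain cannot be separated from the condition on the exponent.

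The main difficulty is the implication (a)$\Rightarrow$(c). Franchi, Lu and Wheeden \cite{FLW} derived representation formulas from $L^1$ Poincar\'e inequalities that hold on all balls of a doubling space, and families of curves were obtained from the same kind of hypothesis in \cite{DEKS}. Here we have one global inequality and no local Poincar\'e inequalities. A ball may contain several regions that are almost disconnected, because of the boundary or because $\pp$ is small on a thin set, so we cannot compare averages over balls. Instead we attach to each cube a majorant that detects these regions. We then move from $x$ to larger and larger cubes along a chain of points on which the majorants remain under control. The result is a pointwise estimate of Wolff type, in the spirit of \cite{KM}, and the Hahn-Banach theorem turns it into $F_x$.

We borrow four devices: the truncation method \cite{Ma,Ha}, the use of annuli with small $n$-capacity \cite{Ko}, region growing \cite{LR}, and an exhaustion argument like the one in Nikishin's theorem \cite{Ni}. We do not treat the endpoints $p_-=1$ and $p_+=n$, and we do not claim that the ball condition is necessary for discontinuous exponents.

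Section~\ref{sec:prelim} contains preliminary results. Theorem~\ref{thm:suff} is proved in Section~\ref{sec:suff}. The majorants are constructed in Section~\ref{sec:major}, and the proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:nec}. The applications are in Section~\ref{sec:app}. The letter $C$ denotes a constant that may change at each occurrence, and $tB$, $tQ$ denote open concentric dilates of balls and cubes.

\section{Variable Lebesgue spaces and localization}\label{sec:prelim}

The norm of $L^\pp(\Omega)$ is $\inf\{t>0:\int_\Omega|f/t|^{p(x)}dx\le1\}$; see \cite{CF,DHHR}. We write $q=p^*$ and
\[
X=L^\pp(\Omega),\qquad X'=L^{p'(\cdot)}(\Omega),\qquad Y=L^{q(\cdot)}(\Omega),
\]
and we put $\|f\|_{X(E)}=\|f\chi_{E\cap\Omega}\|_X$, with the same convention for $X'$ and $Y$. The dual of $X$ is $X'$, and H\"older's inequality gives
\begin{equation}\label{holder}
\int_\Omega|fg|\le2\|f\|_X\|g\|_{X'},\qquad\|fg\|_X\le2\|f\|_Y\|g\|_{L^n}.
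\end{equation}
When we work in a fixed ball or cube $E$, we write
\[
a_0=p_-(E\cap\Omega),\qquad a=p_+(E\cap\Omega),\qquad b=a_0^*,\qquad b_1=a^*.
\]
Thus $a_0\le p\le a$ and $b\le q\le b_1$ on $E\cap\Omega$.

\begin{lemma}\label{lem:sums}
Let $f$ and $f_i$ vanish outside $E$, and let the sets $E_i$ have overlap at most $k$. Then
\[
\big\|\sup_i|f_i|\big\|_X^{a_0}\le\sum_i\|f_i\|_X^{a_0},\qquad\sum_i\|f\|_{X(E_i)}^a\le k\|f\|_X^a.
\]
The same holds in $Y$ with $b,b_1$ in place of $a_0,a$.
\end{lemma}

\begin{proof}
If $0<\|h\|_X\le t$ and $h$ vanishes outside $E$, then $(\|h\|_X/t)^a\le\int|h/t|^{p(x)}dx\le(\|h\|_X/t)^{a_0}$. Sum the upper bound with $h=f_i$ and $t^{a_0}=\sum\|f_i\|_X^{a_0}$. Sum the lower bound with $h=f\chi_{E_i}$ and $t=\|f\|_X$.
\end{proof}

For $k\ge1$, the \emph{logarithmic cutoff} between $B(y,\varrho)$ and $B(y,2^k\varrho)$ is the Lipschitz function $\psi$ that equals $1$ on the first ball, vanishes outside the second, and is affine in $\log|z-y|$ in between. It satisfies
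\begin{equation}\label{logcut}
|\nabla\psi|\le\frac{C}{k\varrho},\qquad\|\nabla\psi\|_{L^n}\le Ck^{-1/n'}.
\end{equation}

\begin{lemma}\label{lem:local}
If \eqref{main} holds, then there are $r_1,S>0$ such that, for every ball $B$ of radius $r_1$,
\begin{equation}\label{LS}
\|u\|_Y\le S\|\nabla u\|_X\qquad\text{for all }u\in\LL\text{ that vanish outside }B.
\end{equation}
Conversely, if every point of $\overline\Omega$ lies in a ball $B$ for which \eqref{LS} holds with some $S$, then \eqref{main} holds.
\end{lemma}

\begin{proof}
If $|B|\le|\Omega|/2$, then $|u_*|\le C\|u-u_*\|_{Y(\Omega\setminus B)}$, which gives the first assertion.

For the converse, a partition of unity gives $\|u\|_Y\le C\|\nabla u\|_X+C\|u\|_X$ for $u\in\LL$. Given $\delta>0$, take a smooth domain $G$ with $B_0\subset G\Subset\Omega$ and $|\Omega\setminus G|\le\delta$. The set where $|u|>\delta^{-1}\|u\|_{L^1(G)}$ has measure at most $2\delta$. By \eqref{holder},
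\[
\|u\|_X\le C\delta^{1/n}\|u\|_Y+C_\delta\|u\|_{L^1(G)}.
\]
For small $\delta$ we can absorb the first term, since $u$ is bounded. Apply the result to $u-u_*$. The $L^1$ Poincar\'e inequality on $G$ in case (P), or the $L^1$ Sobolev inequality in case (Z), gives $\|u-u_*\|_{L^1(G)}\le C\|\nabla u\|_X$.
\end{proof}

\section{Sufficiency of the ball condition}\label{sec:suff}

In this section we prove Theorem~\ref{thm:suff}. Let $K_x$ satisfy the ball condition. Fix a ball $B_1$ that satisfies \eqref{osc}, so small that $|B_1|\le\min(1,|B_0|/4)$. The numbers $a,b,b_1$ refer to $B_1$, so $n'a<b$. By Lemma~\ref{lem:local} it is enough to prove \eqref{LS} for $B_1$. We first estimate a single level set.

\begin{lemma}\label{lem:level}
There are $c_0,C>0$ with the following property. Let $t>0$ and $0<\eps<1$, and let $v\in\LL$ vanish outside $B_1$ and satisfy $0\le v\le t$. Define
\[
d\mu=t^{q(x)}\chi_{B_1\cap\Omega}\,dx,\qquad d\lambda=|\nabla v|^{p(x)}\chi_\Omega\,dx+\eps\chi_{\{v>0\}}\,d\mu.
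\]
If $\lambda(\Omega)\le c_0$, then $\mu(\{v=t\})\le C\eps^{-n'/b}\lambda(\Omega)$.
\end{lemma}

\begin{proof}
Let $R(x,r)=\|K_x\|_{X'(\Omega\setminus B(x,r))}$, which is nonincreasing in $r$, and put $R(x,\infty)=0$. Cover a ball $B$ of radius $r$ by boundedly many balls of radius $r/6$. Then \eqref{ball} and Chebyshev's inequality give
\begin{equation}\label{cheb}
\mu\big(\{x\in B:R(x,r/2)>2^lt\}\big)\le C2^{-lb},\qquad l\ge0.
\end{equation}
Here and below, $\mu$ denotes outer measure when necessary.

\emph{Step 1: a scale for each point.} Fix $\kappa$ with $a<\kappa<b/n'$, and let $\tau_l=c_02^{-l\kappa}$. For $x\in E=\{v=t\}$ define
\[
\varrho_l(x)=\sup\{r:\lambda(B(x,r))\le\tau_l\}.
\]
Then $\varrho_0=\infty$, and $\lambda(B(x,\varrho_l))=\tau_l$ whenever $\varrho_l$ is finite. Also $\varrho_l\to0$, because $v>0$ near $x$.

For almost every $x\in E$, only finitely many $l$ satisfy
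\begin{equation}\label{large}
R(x,\varrho_l(x)/2)>2^lt.
\end{equation}
To see this, fix $\kappa<\kappa'<b$ and let $s_l=2^{-l\kappa'/n}$. Since $\lambda$ has bounded density near $x$, we have $\varrho_l(x)\ge s_l$ for large $l$. By \eqref{cheb}, the set where $R(x,s_l/2)>2^lt$ has $\mu$-measure at most $C2^{l(\kappa'-b)}$, and the Borel-Cantelli lemma applies.

Let $l(x)$ be the largest $l$ that satisfies \eqref{large}, or $0$ if there is none. We claim that if $l=l(x)$, and if $0\le\zeta\le1$ is a Lipschitz function equal to $1$ on $B(x,\varrho_l/2)$, then
\begin{equation}\label{nocut}
\|\nabla(\zeta v)\|_X>3\tau_l^{1/a}.
\end{equation}
Suppose not. We have $0\le(\zeta v)_*\le t/4$. Apply the kernel inequality to $\zeta v$, and split $\Omega$ into the complement of $B(x,\varrho_{l+1}/2)$ and the annuli $B(x,\varrho_j/2)\setminus B(x,\varrho_{j+1}/2)$, $j>l$. On the $j$th annulus $\zeta=1$, and the norm of $\nabla v$ is at most $\tau_j^{1/a}$. Since \eqref{large} fails for all indices greater than $l$,
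\[
\tfrac34t\le6\sum_{j\ge l}2^{j+1}t\,\tau_j^{1/a}\le Cc_0^{1/a}t.
\]
This is false if we fix $c_0\le1/2$ small enough, so \eqref{nocut} holds. Taking $\zeta\equiv1$ shows that $l(x)\ne0$. Hence, up to a null set, $E$ is the union of the sets $E_l=\{l(x)=l\}$, $l\ge1$.

\emph{Step 2: annuli carry mass.} Fix $l\ge1$ and put
\[
\tau=\tau_l,\qquad L=\lceil l\kappa\rceil+2,\qquad J=\big\lceil C_1\eps^{-n'/b}\tau^{-1/(n-1)}\big\rceil,
\]
where $C_1$ is a large constant. Let $x\in E_l$. Then $\varrho=\varrho_l(x)$ is finite, say $2^{-j}\le\varrho<2^{1-j}$. We claim that
\begin{equation}\label{annulus}
\lambda\big(B(y,2^{J-j})\setminus B(y,2^{-J-j})\big)>\tau\qquad\text{for all }y\in B(x,L\varrho).
\end{equation}
Suppose that the annulus $\mathcal A$ in \eqref{annulus} has $\lambda(\mathcal A)\le\tau$. Let $\zeta$ be the logarithmic cutoff between $B(y,(L+1)\varrho)$ and $B(y,2^{J-j})$. If $|x-y|\ge\frac35\varrho$, subtract from it the logarithmic cutoff between $B(y,2^{-J-j})$ and $B(y,\varrho/10)$. For large $C_1$, both ratios of radii are at least $2^{J/2}$.

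In either case $\zeta=1$ on $B(x,\varrho/2)$, $\zeta$ vanishes outside $\mathcal A\cup B(x,\varrho)$, and $\nabla\zeta$ vanishes almost everywhere outside $\mathcal A$. Thus $\|\zeta\nabla v\|_X\le2\tau^{1/a}$. Since $\int_{\mathcal A}v^{q(x)}dx\le\tau/\eps$, we have $\|v\|_{Y(\mathcal A)}\le\eps^{-1/b}\tau^{1/b_1}$, and $1/b_1=1/a-1/n$. By \eqref{holder} and \eqref{logcut},
\[
\|v\nabla\zeta\|_X\le C\eps^{-1/b}\tau^{1/a-1/n}J^{-1/n'}\le CC_1^{-1/n'}\tau^{1/a}\le\tau^{1/a}.
\]
This contradicts \eqref{nocut} and proves \eqref{annulus}.

\emph{Step 3: counting.} For each $j$, choose a maximal $2^{-j}$-separated subset of the points $x\in E_l$ with $2^{-j}\le\varrho_l(x)<2^{1-j}$. Let $N_l$ be the total number of points chosen. By \eqref{cheb} and \eqref{large},
\[
\mu(E_l)\le C2^{-lb}N_l.
\]

Put $h_j(y)=\tau+\lambda(B(y,2^{-j}))$. Let $x$ be a chosen point, with $\varrho$ and $j$ as in Step 2. Since $\lambda(\Omega)<2^{L-1}\tau$, there is an integer $1\le k<L$ such that $\lambda(B(x,(k+1)\varrho))\le2\lambda(B(x,k\varrho))$. Then $h_j\le3\lambda(B(x,k\varrho))$ on $B(x,k\varrho)$, and so
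\[
\int_{B(x,L\varrho)}\frac{d\lambda}{h_j}\ge\frac13.
\]
For fixed $j$ these balls have overlap at most $CL^n$. Therefore \eqref{annulus} gives
\[
N_l\le CL^n\int\sum_{j\in\mathcal J(y)}\frac1{h_j(y)}\,d\lambda(y),\qquad\mathcal J(y)=\{j:h_{j-J}(y)-h_{j+J}(y)>\tau\}.
\]
List in decreasing order the elements of $\mathcal J(y)$ in one residue class modulo $2J$. The corresponding annuli are disjoint. So there are at most $2^L$ such elements, and the $i$th one has $h_j(y)\ge i\tau$. Hence the sum over $\mathcal J(y)$ is at most $CJL/\tau$. Since $1+1/(n-1)=n'$,
\[
\mu(E_l)\le CL^{n+1}\eps^{-n'/b}\tau_l^{-n'}2^{-lb}\lambda(\Omega).
\]
This is summable in $l$ because $\kappa n'<b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Let $u\in\LL$ vanish outside $B_1$ and satisfy $\int|\nabla u|^{p(x)}dx\le\delta$. For $k\ge0$ put
\[
m_k=\int_{\{|u|>2^k\}}2^{kq(x)}dx,\qquad\nu_k=\int_{\{2^k<|u|<2^{k+1}\}}|\nabla u|^{p(x)}dx.
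\]
Lemma~\ref{lem:level}, with $t=2^k$ and $v=\min((|u|-t)_+,t)$, shows that
\[
m_{k+1}\le C_2\eps^{-n'/b}(\nu_k+\eps m_k)\qquad\text{whenever }\nu_k+\eps m_k\le c_0.
\]
Since $n'<b$, we can fix $\eps\le c_0/2$ with $C_2\eps^{1-n'/b}\le1/2$. Then we fix $\delta\le c_0/2$ with $C_2\eps^{-n'/b}\delta\le1/2$. As $m_0\le|B_1|\le1$, induction gives $m_k\le1$ and $m_{k+1}\le\nu_k/(2\delta)+m_k/2$ for all $k$. Thus $\sum m_k\le3$, and $\int|u|^{q(x)}dx\le C$. By homogeneity, \eqref{LS} holds for $B_1$.
\end{proof}

\section{A majorant for each cube}\label{sec:major}

In this section and the next, $\pp$ is uniformly continuous and \eqref{main} holds. Let $r_1$ and $S$ be as in Lemma~\ref{lem:local}. Put $D=\Omega$ in case (P) and $D=\R^n$ in case (Z).

Let $0<\omega\le1/(40n^2)$; its value is fixed in Section~\ref{sec:nec}. Choose $r_0\le1/7$ so that every cube of side $7r_0$ lies in a ball of radius $r_1$, and so that $1/p$ oscillates by at most $\omega$ on every such cube. We work inside one cube $Q^0$ of side $r_0$ at a time, and $a_0,a,b,b_1$ refer to $7Q^0$. Then
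\begin{equation}\label{exps}
\frac1b-\frac1{b_1}\le\omega,\qquad\frac a{a_0}-1\le\frac1{40n},\qquad1-\frac ab\ge\frac1{2n}.
\end{equation}
The constants $C$ in this section depend only on $n$, $p_\pm$ and $S$. In particular, they do not depend on $\omega$ or $r_0$.

Let $Q\subset Q^0$ be a cube of side $r$ that meets $\Omega$. For a finite, possibly empty, tuple $U=(U_k)$ of functions in $\LL$, define
\[
d_U(y,z)=\sum_k|U_k(y)-U_k(z)|,\qquad g_U=\sum_k|\nabla U_k|,\qquad[U]_Q=\|g_U\|_{X(7Q)}.
\]
For $A\subset D$ let $\mm(A)=\|\chi_A\|_Y$ if $A\subset\Omega$, and let $\mm(A)=\infty$ otherwise. For $y\in D$ set
\begin{gather*}
A_{Q,U}(y,s)=\{z\in D\cap7Q:d_U(y,z)<s\},\\
\sigma_{Q,U}(y)=\inf\{s>0:s\,\mm(A_{Q,U}(y,s))\ge1\}.
\end{gather*}
Thus $\sigma_{Q,U}(y)$ is small when $U$ is close to $U(y)$ on a large set.

The function $\sigma_{Q,U}$ is bounded, and it increases when components are added to $U$. By the triangle inequality, $|\sigma_{Q,U}(y)-\sigma_{Q,U}(z)|\le d_U(y,z)$. Hence $\sigma_{Q,U}$ is locally Lipschitz and $|\nabla\sigma_{Q,U}|\le g_U$. In case (Z) it vanishes on $7Q\setminus\Omega$.

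\begin{lemma}\label{lem:sigma}
If $[U]_Q\le1$, then $\|\sigma_{Q,U}\|_{Y(5Q)}\le C$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{Q,U}$ and $g=g_U$. For $s\in2^{\mathbb Z}$ let $E_s=\{y\in\Omega\cap5Q:2s<\sigma(y)\le4s\}$. Let $A_s(y,\varrho)$ denote the open balls in $D$ for the metric
\[
d_s(y,z)=d_U(y,z)+2s|y-z|/r.
\]
If $y\in E_s$, then $A_s(y,s)\subset A_{Q,U}(y,s)$. So $A_s(y,s)\subset\Omega\cap7Q$ and $s\,\mm(A_s(y,s))<1$. Moreover, $s<\sigma<5s$ on $A_s(y,s)$.

Let $\theta=10^{-2n}$, and let $k(y)$ be the first $k\ge0$ such that
\[
\mm(A_s(y,10^{-k-1}s))\ge\theta\,\mm(A_s(y,10^{-k}s)).
\]
It exists because, for small $\varrho$, the set $A_s(y,\varrho)$ contains a Euclidean ball of radius $c_y\varrho$, and so $\mm(A_s(y,\varrho))\ge c_y'\varrho^n$.

By the $5r$-covering lemma there are points $y_i\in E_s$ with the following properties. If $k_i=k(y_i)$ and $\varrho_i=10^{-k_i}s$, then the balls $A_s(y_i,\varrho_i)$ cover $E_s$, and the balls $A_i=A_s(y_i,\varrho_i/5)$ are disjoint. Put $\mu_i=s\,\mm(A_s(y_i,\varrho_i))$, so that $\mu_i\le\theta^{k_i}$. Now collect these balls for all $s$. The resulting sets $A_i$ have overlap at most $3$, and Lemma~\ref{lem:sums} gives
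\[
\|\sigma\|_{Y(5Q)}^b\le C\sum_i\mu_i^b.
\]

The function $(\varrho_i/5-d_s(y_i,\cdot))_+$ belongs to $\LL$. It is at least $\varrho_i/10$ on $A_s(y_i,\varrho_i/10)$, and its gradient is at most $(g+2s/r)\chi_{A_i}$. By \eqref{LS} and \eqref{holder},
\[
\theta\,10^{-k_i-1}\mu_i\le S\|g\|_{X(A_i)}+4S\mu_i|A_i|^{1/n}/r.
\]
Let $\delta=\theta/(80S)$. Suppose first that $|A_i|^{1/n}\le\delta10^{-k_i}r$. Then the last term can be absorbed, and
\[
\mu_i^b\le\theta^{k_i(b-a)}\mu_i^a\le C\theta^{k_i(b-a)}10^{k_ia}\|g\|_{X(A_i)}^a\le C\|g\|_{X(A_i)}^a,
\]
because $2n(b-a)\ge a$ by \eqref{exps}. By Lemma~\ref{lem:sums} the sum of these terms is at most $C$. Among the remaining indices, at most $C10^{nk}$ have $k_i=k$, by comparison of volumes. They contribute at most $C\sum_k10^{nk}\theta^{kb}\le C$.
\end{proof}

We now find a single function that almost dominates $\sigma_{Q,U}$ for all small $U$, and that does not concentrate on small balls.

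\begin{lemma}\label{lem:major}
For each $0<\eps<1$ there are $0<\eta<1$ and $C_\eps\ge1$, depending only on $\eps$, $n$, $p_\pm$ and $S$, with the following property. For every $Q$ as above there is a nonnegative $w_Q\in\LL$ such that
\begin{itemize}
\item[(i)] $\|(\sigma_{Q,U}-w_Q)_+\|_{Y(3Q)}\le C\eps$ whenever $[U]_Q\le\eta$;
\item[(ii)] $\|w_Q\|_{Y(3Q)}+\|\nabla w_Q\|_{X(3Q)}\le C$;
\item[(iii)] $\|w_Q\|_{Y(B)}+\|\nabla w_Q\|_{X(B)}\le C_\eps k^{-10n}$ for every $k\ge1$ and every ball $B\subset3Q$ of radius at most $2^{-k}r$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: exhaustion.} For $0<t\le1$ let
\[
\Psi(t)=\sup\Big\{\int_{5Q\cap\Omega}\sigma_{Q,U}^{q(x)}\,dx:[U]_Q\le t\Big\}.
\]
This function is nondecreasing, and it is bounded by Lemma~\ref{lem:sigma}. Put $\eps_1=\eps^{q_+}/2$ and $I=\lceil C/\eps_1\rceil$, where $C$ is that bound. One of the numbers $t=2^{-i}\eps$, $1\le i\le I$, satisfies $\Psi(2t)-\Psi(t)\le\eps_1$. Choose $H$ with $[H]_Q\le t$ whose integral is at least $\Psi(t)-\eps_1$, and let $\eta=2^{-I}\eps$.

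If $[U]_Q\le\eta$, then $[(H,U)]_Q\le2t$. Since $(\alpha-\beta)^q\le\alpha^q-\beta^q$ for $\alpha\ge\beta\ge0$,
\[
\int_{5Q\cap\Omega}\big(\sigma_{Q,(H,U)}-\sigma_{Q,H}\big)^{q(x)}dx\le\eps^{q_+}.
\]
Let $f\in\LL$ be the product of $\sigma_{Q,H}$ and a cutoff that equals $1$ on $5Q$ and is supported in $7Q$. Since $\sigma_{Q,U}\le\sigma_{Q,(H,U)}$, we have
\begin{equation}\label{f}
\|f\|_{Y(5Q)}\le C,\qquad\|\nabla f\|_{X(5Q)}\le\eps,\qquad\|(\sigma_{Q,U}-f)_+\|_{Y(5Q)}\le\eps.
\end{equation}

\emph{Step 2: good points.} We will cut $f$ off where its gradient concentrates. Let $l_0$ be a large integer, and for $l\ge l_0$ put
\[
\varrho_l=2^{-2^l}r,\qquad\tau_l=2^{-10n(l-l_0)}.
\]
Call $y\in D\cap4Q$ \emph{$l$-good} if $\|\nabla f\|_{X(B(y,4\varrho_j))}\le\tau_j$ for $l_0\le j\le l$. Every point of $D\cap4Q$ is $l_0$-good. We claim that
\begin{equation}\label{mass}
\|f\|_{Y(B(y,2\varrho_l))}\le C_3\tau_l\qquad\text{if $y$ is $l$-good}.
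\end{equation}
For $l=l_0$ this follows from \eqref{f}. For $l>l_0$, apply \eqref{LS} to $f$ times the logarithmic cutoff between $B(y,2\varrho_l)$ and $B(y,2\varrho_{l-1})$. By induction, \eqref{holder} and \eqref{logcut}, the left side of \eqref{mass} is at most $(S+CS2^{-l/2}C_3)\tau_{l-1}$. This is at most $C_3\tau_l$ if $C_3\ge2^{10n+1}S$ and $l_0$ is large.

\emph{Step 3: cutting.} For $l>l_0$, let $Z_l$ be a maximal $\varrho_l$-separated subset of the points that are $(l-1)$-good but not $l$-good. For $z\in Z_l$, let $\psi_z$ be the logarithmic cutoff between $B(z,\varrho_l)$ and $B(z,\varrho_{l-1})$. By \eqref{mass},
\[
\|f\nabla\psi_z\|_X\le C2^{-l/2}\tau_l.
\]
Suppose that $l_0\le j<l$ and $Z'\subset Z_l$, and that all the balls $B(z,4\varrho_l)$, $z\in Z'$, lie in a set on which $\nabla f$ has norm at most $\tau_j$. These balls have bounded overlap, and $\nabla f$ has norm greater than $\tau_l$ on each of them. So $\#Z'\le C(\tau_j/\tau_l)^a$. By Lemma~\ref{lem:sums} and \eqref{exps},
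\begin{equation}\label{shield}
\Big\|f\max_{z\in Z'}|\nabla\psi_z|\Big\|_X\le C\Big(\frac{\tau_j}{\tau_l}\Big)^{a/a_0}2^{-l/2}\tau_l\le C\tau_j\,2^{(l-j)/4-l/2}.
\end{equation}

Let $\psi$ be the supremum of all the $\psi_z$, with $\psi=0$ if there are none, and define $w_Q=f(1-\psi)$. Since $\nabla f$ is locally bounded and $\varrho_l/\tau_l\to0$, only finitely many $\psi_z$ are nonzero on any compact subset of $D$. In case (Z) there are only finitely many in all. So $\psi$ is locally Lipschitz on $D$, and
\[
f|\nabla\psi|\le\sum_{l>l_0}G_l,\qquad G_l=f\max_{z\in Z_l}|\nabla\psi_z|.
\]
By \eqref{shield} with $j=l_0$ and $Z'=Z_l$, we have $\|f\nabla\psi\|_X\le C2^{-l_0/2}$. Fix $l_0=l_0(\eps)$ so that this is at most $\eps$. Then $w_Q\in\LL$ and (ii) holds. As $f\psi$ vanishes outside $5Q$, \eqref{LS} gives $\|f\psi\|_Y\le2S\eps$. Together with \eqref{f}, this proves (i).

For (iii), let $B\subset3Q$ have radius at most $\varrho_j$, where $j\ge l_0$. We may assume that $\psi(y)<1$ for some $y\in B\cap D$, since otherwise $w_Q=0$ on $B\cap D$. Then $y$ is $l$-good for every $l$, and $B\subset B(y,2\varrho_j)$. Hence
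\[
\|f\|_{Y(B)}+\|\nabla f\|_{X(B)}\le C\tau_j.
\]
For $l\le j$, \eqref{holder} and the pointwise bound in \eqref{logcut} give $\|G_l\|_{X(B)}\le C\tau_j2^{-l}$. For $l>j$, every $z\in Z_l$ for which $\psi_z$ is not zero on $B$ satisfies $B(z,4\varrho_l)\subset B(y,4\varrho_j)$, so \eqref{shield} applies. Summing over $l$, we find that the left side of (iii) is at most $C\tau_j=C2^{10nl_0}(2^j)^{-10n}$. This proves (iii) for $2^j\le k<2^{j+1}$. For $k<2^{l_0}$ it follows from (ii).
\end{proof}

\section{Necessity of the ball condition}\label{sec:nec}

In this section we prove that (a) implies (c) in Theorem~\ref{thm:main}. We will choose $\eps$ first, then a large integer $N$, and finally $\omega$ and $r_0$. The order is legitimate because the constants of Section~\ref{sec:major} do not depend on $\omega$ or $r_0$.

Let $\DD_m$, $m\ge0$, consist of the half-open cubes of the standard grid of side $\ell_m=2^{-Nm}r_0$ that meet $\Omega$. We write $Q_m=Q_m(x)$ for the cube of $\DD_m$ that contains $x$. For $N\ge2$ we have $7Q_{m+1}\subset3Q_m$.

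\subsection*{Coefficients that do not depend on $u$}
Let $Q\in\DD_i$. For $m<i$, let $P_m\in\DD_m$ be the cube that contains $Q$, and put
\[
\beta_m(Q)=\|\nabla w_{P_m}\|_{X(7Q)}+2^{-2nN(i-m)},\qquad
V_Q=\Big(\frac{\eta\,w_{P_m}}{4(i-m)^2\beta_m(Q)}\Big)_{0\le m<i}.
\]
The tuple $V_Q$ records the majorants of all larger cubes, and $[V_Q]_Q\le\eta/2$. Let $\eta'=2^{-nN-1}\eta$. For $Q'\in\DD_{i+1}$ with $Q'\subset Q$, define
\[
c(Q')=\sup\Big\{\|(\sigma_{Q,(V_Q,u)}-w_Q)_+\|_{Y(7Q')}:u\in\LL,\ \|\nabla u\|_{X(7Q)}\le\eta'\Big\}.
\]
Finally, for $Q\in\DD_i$ and $m<i$, let
\[
\gamma_m(Q)=4\eta^{-1}(i-m)^2\beta_m(Q)+
\begin{cases}c(Q),&m=i-1,\\0,&m<i-1.\end{cases}
\]

\begin{lemma}\label{lem:gamma}
The parameters can be chosen so that, for all $m<i$ and $P\in\DD_m$,
\begin{equation}\label{gamma}
\Big(\sum_{Q\in\DD_i,\ Q\subset P}\gamma_m(Q)^b\Big)^{1/b}\le\frac1{4(i-m)^3}.
\end{equation}
\end{lemma}

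\begin{proof}
The cube $P$ contains at most $2^{nN}$ cubes $Q'\in\DD_{m+1}$. For each of them, choose a function $u_{Q'}$ that is admissible in the definition of $c(Q')$. Let $U$ consist of $V_P$ and all the $u_{Q'}$. Then $[U]_P\le\eta$, and $\sigma_{P,(V_P,u_{Q'})}\le\sigma_{P,U}$ for each $Q'$. Apply Lemmas~\ref{lem:sums} and~\ref{lem:major}(i) and take the supremum over the choices. This gives $\sum c(Q')^{b_1}\le(C\eps)^{b_1}$. By H\"older's inequality and \eqref{exps},
\[
\Big(\sum_{Q'}c(Q')^b\Big)^{1/b}\le2^{nN\omega}C\eps.
\]

Next, if $N$ is large, then $7Q$ lies in a ball contained in $3P$ whose radius is at most $2^{-N(i-m)/2}\ell_m$. By Lemmas~\ref{lem:sums} and~\ref{lem:major}(ii),
\[
\sum_Q\|\nabla w_P\|_{X(7Q)}^b\le C\max_Q\|\nabla w_P\|_{X(7Q)}^{b-a}.
\]
Since $10n(1-a/b)\ge5$, Lemma~\ref{lem:major}(iii) yields
\[
\Big(\sum_Q\beta_m(Q)^b\Big)^{1/b}\le CC_\eps\big(N(i-m)\big)^{-5}.
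\]
Choose $\eps$ so that $2C\eps\le1/8$. Then choose $N$ so that $4\eta^{-1}CC_\eps N^{-5}\le1/8$. Finally, choose $\omega\le1/(nN)$.
\end{proof}

From now on the parameters are fixed, and constants may depend on them. For $Q\in\DD_m$ write $\sigma_Q=\sigma_{Q,V_Q}$. These functions are bounded, and each $\DD_m$ is finite. So we can choose integers $1\le M_1<M_2<\cdots$ such that $\|\sigma_Q\|_{Y(P)}\le2^{-k}$ whenever $Q\in\DD_{M_k}$, $P\in\DD_j$, $P\subset Q$ and $j\ge M_{k+1}$. Define
\[
f_m(x)=1+w_{Q_m(x)}(x)+
\begin{cases}\sigma_{Q_m(x)}(x),&m\in\{M_1,M_2,\dots\},\\0,&\text{otherwise.}\end{cases}
\]
By Lemmas~\ref{lem:sigma} and~\ref{lem:major} and the choice of the $M_k$,
\begin{equation}\label{source}
\sum_{m\le j}\|f_m\|_{Y(P)}\le C,\qquad P\in\DD_j,\quad j\ge0.
\end{equation}
Let $(R_m)$ be the smallest nonnegative solution of
\begin{equation}\label{R}
R_m(x)=f_m(x)+\sum_{i>m}\gamma_m(Q_i(x))\,R_i(x),\qquad m\ge0.
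\end{equation}
It is the increasing limit of the iterates that start from $0$, so it is measurable.

\begin{lemma}\label{lem:R}
For all $j\ge0$ and $P\in\DD_j$ we have $\sum_{m\le j}\|R_m\|_{Y(P)}\le C$. Moreover, $\sum_mR_m(x)\ell_m^{n/a}<\infty$ for almost every $x$.
\end{lemma}

\begin{proof}
Measure a sequence $(h_m)$ by $\sup_m\sup_{Q\in\DD_m}\|h_m\|_{Y(Q)}$. By Lemma~\ref{lem:sums} and \eqref{gamma}, the linear operator in \eqref{R} has norm at most $\frac14\sum k^{-3}<\frac13$. So $\|R_m\|_{Y(Q)}\le C$ for $Q\in\DD_m$.

Now let $P\in\DD_j$ and $m\le j$. For $m<i\le j$ the coefficient $\gamma_m(Q_i(x))$ is constant on $P$. Hence
\[
\|R_m\|_{Y(P)}\le\|f_m\|_{Y(P)}+\sum_{m<i\le j}\frac{\|R_i\|_{Y(P)}}{4(i-m)^3}+\sum_{i>j}\frac C{(i-m)^3}.
\]
Sum over $m\le j$, use \eqref{source}, and absorb the middle term. This proves the first assertion. For $Q^0\in\DD_0$, Lemma~\ref{lem:sums} gives $\|R_m\|_{Y(Q^0)}\le C\ell_m^{-n/b}$. Since $a<b$, the second assertion follows.
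\end{proof}

\subsection*{The pointwise estimate}

\begin{lemma}\label{lem:wolff}
Let $x\in\Omega$ be such that $\sum_mR_m(x)\ell_m^{n/a}<\infty$. Then, for all $u\in\LL$,
\begin{equation}\label{wolff}
|u(x)-u_*|\le CR_0(x)\|\nabla u\|_X+C\sum_{m\ge0}R_m(x)\|\nabla u\|_{X(7Q_m(x))}.
\end{equation}
\end{lemma}

\begin{proof}
Write $R_m=R_m(x)$ and $Q_m=Q_m(x)$. Fix $M=M_k$, and fix numbers $e_m>\|\nabla u\|_{X(7Q_m)}$. Put
\[
U^M=V_{Q_M},\qquad U^m=(V_{Q_m},\eta'u/e_m)\quad(m<M),\qquad\sigma^m=\sigma_{Q_m,U^m}.
\]
We construct points $y_M=x,y_{M-1},\dots$ such that $y_m\in\Omega\cap3Q_m$ and
\begin{equation}\label{chain}
\sigma^m(y_m)<R_m.
\end{equation}
For $m=M$ this holds by the definition of $f_M$.

Suppose that $y_M,\dots,y_m$ have been chosen, and let $A=A_{Q_m,U^m}(y_m,R_m)$. By \eqref{chain}, $R_m\,\mm(A)\ge1$. We always choose $y_{m-1}$ in $A$. If $A\not\subset\Omega$, which can happen only in case (Z), take $y_{m-1}\notin\Omega$ and stop. At that point $u=u_*=0$.

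If $A\subset\Omega$, then for every nonnegative $\phi\in Y$ there is a point $z\in A$ with
\[
\phi(z)\le R_m\|\phi\|_{Y(A)}.
\]
Otherwise the strict monotonicity of the norm would contradict $R_m\,\mm(A)\ge1$. If $m=0$, use this with $\phi=|u-u_*|$ to choose $y_{-1}$, and stop. By \eqref{main},
\[
|u(y_{-1})-u_*|\le CR_0\|\nabla u\|_X.
\]
If $m\ge1$, use it with $\phi=(\sigma^{m-1}-w_{Q_{m-1}})_+$. Since $A\subset7Q_m$, we obtain $y_{m-1}\in\Omega\cap3Q_{m-1}$ with
\[
\sigma^{m-1}(y_{m-1})\le w_{Q_{m-1}}(y_{m-1})+c(Q_m)R_m.
\]
For $m\le i\le M$ we have $d_{U^i}(y_i,y_{i-1})<R_i$, and $U^i$ contains a multiple of $w_{Q_{m-1}}$. Therefore
\[
w_{Q_{m-1}}(y_{m-1})\le w_{Q_{m-1}}(x)+\sum_{i=m}^M4\eta^{-1}(i-m+1)^2\beta_{m-1}(Q_i)R_i.
\]
By \eqref{R}, the last two inequalities give $\sigma^{m-1}(y_{m-1})\le R_{m-1}-1$. This is \eqref{chain} for $m-1$, and the construction is complete.

For $m<M$ the tuple $U^m$ contains $\eta'u/e_m$, so $|u(y_m)-u(y_{m-1})|\le R_me_m/\eta'$. Adding up the steps,
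\[
|u(x)-u_*|\le\sup_{z\in D\cap7Q_M}|u(x)-u(z)|+\frac1{\eta'}\sum_{m<M}R_me_m+CR_0\|\nabla u\|_X.
\]
Let each $e_m$ decrease to $\|\nabla u\|_{X(7Q_m)}$, and then let $k\to\infty$. The first term tends to $0$ because $u$ is continuous at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (c) implies (b), and (b) implies (a) by Theorem~\ref{thm:suff}. Assume (a), and fix $x$ as in Lemma~\ref{lem:wolff}. Consider the space of sequences $(h_m)_{m\ge-1}$ of vector fields in $X$ with finite norm
\[
R_0(x)\|h_{-1}\|_X+\sum_{m\ge0}R_m(x)\|h_m\|_X.
\]
If $u\in\LL$, then $\nabla u$ is bounded near $x$. So the sequence $(\nabla u,\chi_{7Q_0}\nabla u,\chi_{7Q_1}\nabla u,\dots)$ belongs to this space. By \eqref{wolff}, the map that sends this sequence to $u(x)-u_*$ is a well defined, bounded linear functional.

By the Hahn-Banach theorem and duality, there are vector fields $H_m\in X'$, $m\ge-1$, such that $u(x)-u_*=\sum_m\int H_m\cdot\nabla u$ for all $u\in\LL$. They satisfy $\|H_{-1}\|_{X'}\le CR_0(x)$, and for $m\ge0$,
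\[
\|H_m\|_{X'}\le CR_m(x),\qquad H_m=0\text{ outside }7Q_m.
\]
In particular, $\|H_m\|_{L^1}\le CR_m(x)\ell_m^{n/a}$ for $m\ge0$. So $F_x=\sum_mH_m$ belongs to $L^1$. Since $\sum_m\int|H_m||\nabla u|<\infty$, the identity in (c) holds.

Finally, let $B$ be a ball of radius $r$, and let $j\ge0$ be the least integer with $4\sqrt n\,\ell_j\le r$. If $x\in B$ and $m\ge j$, then $7Q_m(x)\subset2B$. Hence
\[
\|F_x\|_{X'(\Omega\setminus2B)}\le C\sum_{m\le j}R_m(x),\qquad x\in B\cap\Omega.
\]
The set $B\cap\Omega$ is covered by a bounded number of cubes of $\DD_j$; for $j=0$ this is because $\Omega$ is bounded. Now \eqref{ball} follows from Lemma~\ref{lem:R}.
\end{proof}

\section{Applications}\label{sec:app}

We begin with a simple observation. The ball condition holds if
\begin{equation}\label{tail}
\|K_x\|_{X'(\Omega\setminus B(x,r))}\le Cr^{-n/q(x)},\qquad0<r\le1,
\end{equation}
because $\int_B\big(r^{-n/q(x)}\big)^{q(x)}dx\le C$ for every ball $B$ of radius $r$.

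\begin{lemma}\label{lem:onesided}
If $\Gamma_x$ satisfies \eqref{onesided}, then $|x-y|^{1-n}\chi_{\Gamma_x}(y)$ satisfies \eqref{tail}.
\end{lemma}

\begin{proof}
Let $h(y)=r^{n/q(x)}|x-y|^{1-n}$. On $\Gamma_x\cap\Omega$ we have $p'(y)\le p'(x)+C/\log(e+1/|x-y|)$. Since $h(y)\le|x-y|^{1-n}$, it follows that $h^{p'(y)}\le1+Ch^{p'(x)}$ there. As $p_+<n$, polar coordinates give $\int_{|y-x|\ge r}h^{p'(x)}dy\le C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:onesided}]
In (i), integration along the rays shows that $c^{-1}|x-y|^{1-n}\chi_{\Gamma_x}(y)$ is a kernel for case (Z).

In (ii), integrate $\nabla u$ along the curves $t\mapsto\gamma(t)+tz$ and average over $|z|<c/2$. With $B_x=B(\gamma(\ell),c\ell/2)$, this gives
\[
|u(x)-u_{B_x}|\le C\int_0^\ell t^{-n}\int_{B(\gamma(t),ct/2)}|\nabla u|\,dy\,dt\le C\int_{\Gamma_x}\frac{|\nabla u(y)|}{|x-y|^{n-1}}\,dy.
\]
All the balls $B_x$, and also $B_0$, lie in one smooth domain $G\Subset\Omega$. So $|u_{B_x}-u_{B_0}|\le C\int_G|\nabla u|$, and $C|x-y|^{1-n}\chi_{\Gamma_x}(y)+C$ is a kernel for case (P).

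In both cases \eqref{tail} holds by Lemma~\ref{lem:onesided}, and Theorem~\ref{thm:suff} applies.
\end{proof}

For log-H\"older exponents, the critical embedding forces the measure density condition $|\Omega\cap B(x,r)|\ge cr^n$ for $x\in\Omega$ and $r\le1$; see \cite{GKP}. The next example shows that for uniformly continuous exponents, the exponent can make up for the geometry.

\begin{theorem}\label{thm:example}
There are a bounded, simply connected domain $\Omega\subset\R^2$ and a uniformly continuous exponent $\pp$, $1<p_-\le p_+<2$, such that \eqref{SP} holds although $\Omega$ fails the measure density condition. In particular, $\Omega$ is not a John domain.
\end{theorem}

\begin{proof}
Let $\delta_k=4^{-k}$ and $z_k=(2^{-k},0)$, and define
\[
\Omega_0=(0,1)\times(-1,0),\qquad T_k=(2^{-k},2^{-k}+\delta_k)\times[0,\sqrt k\,\delta_k).
\]
Let $\Omega=\Omega_0\cup\bigcup_{k\ge k_0}T_k$, and take $B_0\Subset\Omega_0$. Define $1/p=1/q+1/2$, where $q=6$ on $\Omega_0$ and
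\[
\frac1{q(x)}=\frac16+\frac{x_2}{\delta_k\log(1/\delta_k)},\qquad x\in T_k.
\]
The oscillation of $1/p$ on $T_k$ tends to $0$. So $\pp$ is uniformly continuous, and $6/5\le p\le3/2$ if $k_0$ is large. Measure density fails at the tips of the $T_k$.

For $x\in\Omega_0$ take $K_x(y)=C|x-y|^{-1}\chi_{\Omega_0}(y)$. It satisfies \eqref{tail} by Lemma~\ref{lem:onesided}. Now let $x\in T_k$ and $\delta=\delta_k$. Let $S_x$ be the square $(2^{-k},2^{-k}+\delta)\times(x_2-\delta,x_2)$. Compare $u(x)$ with $u_{S_x}$, slide the square down until it lies in $\Omega_0$, and compare the resulting average with $u_{B_0}$. This gives the kernel $K_x=C(K^1+K^2+K^3)$, where
\[
K^1(y)=\frac{\chi_{S_x}(y)}{|x-y|},\qquad K^2(y)=\frac{\chi_{T_k\cap\{y_2<x_2\}}(y)}\delta,\qquad K^3(y)=\frac{\chi_{\Omega_0}(y)}{|y-z_k|+\delta}.
\]
The set $S_x$ satisfies \eqref{onesided}, so $K^1$ satisfies \eqref{tail}.

Suppose that $r\ge2(x_2+\delta)$. Outside $B(x,r)$ we have $K^2=0$ and $K^3\le2|x-y|^{-1}$. Since $p\ge p(x)$ on $\Omega_0$, Lemma~\ref{lem:onesided} gives \eqref{tail}.

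Suppose instead that $r<2(x_2+\delta)$. On $T_k$ we have $\delta^{-2/q(y)}=\delta^{-1/3}e^{2y_2/\delta}$. Hence the $X'$ norm of $K^2$ on a square of side $\delta$ at height $y_2$ is at most $C\delta^{-1/3}e^{2y_2/\delta}$. Outside $B(x,r)$, only heights below $x_2-r+\delta$ contribute. Also $\|K^3\|_{X'}\le C\delta^{-1/3}$. Summing a geometric series,
\[
\|K^2+K^3\|_{X'(\Omega\setminus B(x,r))}\le C\delta^{-2/q(x)}\big(e^{-2r/\delta}+e^{-2x_2/\delta}\big)\le C\delta^{-2/q(x)}e^{-r/\delta}\le Cr^{-2/q(x)}.
\]
Thus \eqref{tail} holds, and Theorem~\ref{thm:main} gives \eqref{SP}.
\end{proof}

\begin{remark}
The ball condition also detects failure. Let $B$ be a small ball of radius $r$ with $5B\subset\Omega$. Testing a kernel on a cutoff gives $\int_{4B\setminus2B}K_x\ge cr$ for $x\in B$. So \eqref{ball} forces
\[
\|\chi_B\|_Y\le Cr^{-1}\|\chi_{4B\setminus2B}\|_X.
\]
This fails along a sequence of balls on which $\pp$ exceeds its values on the surrounding annulus by much more than $1/\log(1/r)$. That is the mechanism behind the counterexample in \cite{CLO}.
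\end{remark}

\end{document}
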